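\documentclass[10pt]{article}

\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of large data global existence \\ for Yang--Mills--Higgs fields on the Einstein cylinder}
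\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Taujanskas's theorem that the conformally invariant Yang--Mills--Higgs equations on the Einstein cylinder have global solutions for $H^2 \times H^1$ data of any size. The proof uses neither the null structure of the quadratic terms nor an $L^\infty$ bound on the curvature. We reduce the system to one differential inequality, apply the covariant Kirchhoff formula, and estimate all the nonlinear terms at once by the trace inequality on spheres. This loses a logarithm, which Gr\"onwall's lemma absorbs. The decay rates on de Sitter and Minkowski spacetimes follow by conformal rescaling.
\end{abstract}

\section{Introduction}

After Segal's work on the local Cauchy problem \cite{Segal1979}, global Yang--Mills--Higgs fields on four dimensional Minkowski space were constructed for small data by Choquet-Bruhat and Christodoulou \cite{CBC}, through a conformal embedding in the Einstein cylinder $\R \times \Sph^3$, and for large data by Eardley and Moncrief \cite{EM1,EM2}. Goganov and Kapitanskii \cite{GK} localized the large data theorem. For the pure Yang--Mills equations, Chru\'sciel and Shatah \cite{CS} extended it to curved spacetimes, Klainerman and Rodnianski \cite{KR} found a simpler, gauge independent proof in flat space, and Ghanem \cite{Ghanem} carried that proof to curved space. Taujanskas \cite{T} obtained global existence for the coupled system on the cylinder with arbitrary $H^2 \times H^1$ data, by patching together estimates on Minkowskian cones, and deduced decay rates on de Sitter and Minkowski spacetimes. Rougher data can be treated with bilinear estimates, at much greater length; see \cite{KM,Oh} for flat space and \cite{NT} for the abelian system on the cylinder.

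The lightcone proofs \cite{EM2,CS,KR,Ghanem,T} have a common plan. One represents the curvature $F$ by an integral over a past lightcone and decomposes the nonlinear terms in a null frame. Each quadratic term turns out to have a factor controlled by the energy flux, and this null structure leads to a Gr\"onwall inequality for $\|F\|_{L^\infty}$. The terms coming from the connection are handled by the Cronstr\"om gauge in \cite{EM2,CS,T}, by a system of transport equations in \cite{KR}, and by coupling the $L^\infty$ estimate to an $H^1$ estimate in \cite{Ghanem}. A Higgs field $\phi$ adds several more kinds of terms. There is also a mismatch of regularity: for $H^2 \times H^1$ data, $F$ and $\D\phi$ lie only in $H^1$ and need not be bounded even initially (Remark~\ref{rmk:unbounded}).

Here we prove the theorem of \cite{T}, restated as Theorem~\ref{thm:main}, without the null structure and without the $L^\infty$ norm. We collect the fields into one section $u = (F, \D\phi, \phi \otimes \phi, 1)$. The a priori estimate uses three facts: that $|\D^a \D_a u| \leq C|u|^2$, with the curvature bounded by $C|u|$; that $u$ is bounded in $L^2$; and that one null component of the curvature has bounded flux. Let $M$ be a nondecreasing bound for the covariant $H^1$ norm of $u$. By the trace inequality, the integral of $|u|^2$ over a sphere of radius $r$ is at most $C\min(M, rM^2)$. The whole nonlinearity therefore contributes at most
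\[ C\int_0^1 \min(M, rM^2) \, \frac{\dd r}{r} \leq C M \log M \]
to Kirchhoff's formula. The connection contributes $CM$, and the initial data contribute a function which is bounded in $L^4$. This is enough to give $\dot M \leq C M \log M$, so $M$ stays finite.

Several ingredients are borrowed. The wave equations for $F$ and $\D\phi$ and the use of the flux come from \cite{EM2}, and the device for local existence comes from \cite{EM1}. The identity \eqref{kirchhoff} is the Kirchhoff--Sobolev formula of \cite{KR}, which on the cylinder takes a few lines to derive. We integrate its angular term by parts and control the result by the flux of $\D u$, as does Ghanem \cite{Ghanem}, building on \cite{CS}; his is the closest earlier argument. Closing an energy estimate despite a logarithmic loss is an idea familiar from Brezis and Gallouet \cite{BG}. To our knowledge, the new points are the replacement of the null structure by the trace inequality, and of the $L^\infty$ norm by the pointwise bound \eqref{majorant}. We assume only textbook facts: the Sobolev and Hardy inequalities, Hodge theory on $\Sph^3$, the solvability of the linear wave equation, and the contraction principle.

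Sections~\ref{sec:YMH} and~\ref{sec:conventions} set out the equations and notation. The a priori estimate is proved in Section~\ref{sec:cones}, global existence in Section~\ref{sec:global}, and decay in Section~\ref{sec:asymptotics}. The appendix contains a routine approximation argument.

\section{The Yang--Mills--Higgs Equations} \label{sec:YMH}

Let $\mathrm{G}$ be a compact connected Lie group of orthogonal transformations of a Euclidean space $V$, and give its Lie algebra $\mathfrak{g}$ the inner product $\langle X, Y \rangle = -\operatorname{Tr}(XY)$. Define a bilinear map $J : V \times V \to \mathfrak{g}$ by
\[ \langle J(v,v'), X \rangle = v \cdot X v' \qquad \text{for all } X \in \mathfrak{g}. \]
It is antisymmetric and equivariant. Principal $\mathrm{G}$-bundles over $\Sph^3$ are trivial, so the unknowns are a $\mathfrak{g}$-valued $1$-form $A$ and a $V$-valued function $\phi$. We write $\D = \nabla + A$, where $\nabla$ is the Levi-Civita connection and $A$ acts in the appropriate representation, and $F_{ab} = \nabla_a A_b - \nabla_b A_a + [A_a, A_b]$. On a spacetime of signature $(+,-,-,-)$ and scalar curvature $R$, the Lagrangian
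\[ -\tfrac14 \langle F_{ab}, F^{ab} \rangle + \tfrac12 \D_a\phi \cdot \D^a\phi - \tfrac1{12} R |\phi|^2 - \tfrac14 \lambda |\phi|^4, \qquad \lambda \geq 0, \]
has conformally invariant field equations: $(A,\phi)$ solves them for the metric $\Omega^2 g$ exactly when $(A, \Omega\phi)$ solves them for $g$. On the Einstein cylinder, with metric $\mathfrak{e} = \dd\tau^2 - \mathfrak{s}_3$ and $R = 6$, they read\footnote{The current is printed with the opposite sign in \cite{T}. The sign in \eqref{YMH} is the one which follows from the Lagrangian of that paper, and for which the energy used there is conserved.}
\begin{equation} \label{YMH}
\D^b F_{ab} = J(\D_a\phi, \phi), \qquad \D^a \D_a \phi + \phi + \lambda |\phi|^2 \phi = 0.
\end{equation}
In temporal gauge $A_0 = 0$, let $\bA$ be the spatial part of $A$, and put $\bE = \dot{\bA}$ and $\psi = \dot\phi$. Then \eqref{YMH} consists of the evolution equations
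\begin{equation} \label{evolution}
\dot{\bE}_i = \D_j F_{ji} - J(\D_i\phi, \phi), \qquad \dot\psi = \D_i \D_i \phi - \phi - \lambda|\phi|^2\phi
\end{equation}
and the constraint
\begin{equation} \label{constraint}
\cC := \dv \bE + [\bA_i, \bE_i] + J(\psi, \phi) = 0.
\end{equation}
Here $i,j$ refer to an orthonormal frame of the unit round metric $\mathfrak{s}_3$, and are summed when repeated.

\section{Conventions and Notation} \label{sec:conventions}

Pointwise norms are taken in the Riemannian metric $\dd\tau^2 + \mathfrak{s}_3$, so $|\D u|$ includes the time derivative. This metric has the same Levi-Civita connection as $\mathfrak{e}$. Hence $\D$ preserves the norms, $|\nabla |u|| \leq |\D u|$, and Sobolev's inequality for $|u|$ gives
\begin{equation} \label{sobolev}
\|u\|_{L^6} \leq C (\|u\|_{L^2} + \|\D u\|_{L^2})
\end{equation}
with $C$ independent of $A$. Function spaces are over $\Sph^3$ unless another domain is shown. For an interval $I$, let
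\[ E_s = E_s(I) = \bigcap_{k=0}^s C^k(I; H^{s-k}). \]
For compact $I$, smooth fields are dense in $E_s$, and multiplication is continuous as a map $E_2 \times E_s \to E_s$ for $s = 0,1,2$ and as a map $E_1 \times E_1 \to E_0$. By density, the Bianchi identity and the formula for $[\D_a, \D_b]u$ hold in the sense of distributions for $A \in E_2$ and $u \in E_1$.

About a point $x \in \Sph^3$ we use geodesic polar coordinates $(r,\omega)$, with $\dd\omega$ the uniform probability measure on $\Sph^2$. The ball of radius $r$ is $B(r)$. The spherical mean
\[ S_r g(x) = \int_{\Sph^2} g(\exp_x r\omega) \, \dd\omega \]
is a positive operator of norm one on each $L^p$. For $0 < \tau \leq 1$ the past lightcone of $(\tau,x)$ is
\[ K = \{ (\tau - r, \exp_x r\omega) : 0 \leq r \leq \tau, \ \omega \in \Sph^2 \}, \]
with the measure $4\pi \sin^2 r \, \dd r \, \dd\omega$. We put $l = \partial_r - \partial_\tau$, which is tangent to $K$, and $n = \partial_r + \partial_\tau$. If $e_1, e_2$ are orthonormal and tangent to the spheres of constant $r$, we write
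\[ \slashed{\D} u = (\D_{e_1} u, \D_{e_2} u), \qquad F_l = (F(l,e_1), F(l,e_2)). \]
The \emph{flux} of a $2$-form $F$ on $[0,T] \times \Sph^3$, $T \leq 1$, is $\Phi(F) = \sup_K \|F_l\|_{L^2(K)}$, where the vertex of $K$ ranges over this slab.

\section{Estimates on Lightcones} \label{sec:cones}

Throughout this section the fields are defined on $[0,T] \times \Sph^3$ with $T \leq 1$. No constant depends on $T$.

\subsection{Traces on Spheres}

\begin{lemma} \label{lem:trace}
For a real function $v \in H^1(\Sph^3)$ and $0 < r \leq 1$,
\[ r^2 \| S_r(v^2) \|_{L^\infty} \leq C \|v\|_{H^1} \min \left( \|v\|_{L^2}, \, r \|v\|_{H^1} \right). \]
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. For $0 < \delta \leq \frac12$,
\[ v(r,\omega)^2 \leq \int_r^{r+\delta} \left( 2|v| |\nabla v| + \delta^{-1} v^2 \right)(r',\omega) \, \dd r'. \]
Multiply by $\sin^2 r \leq \sin^2 r'$ and integrate in $\omega$ to get
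\[ r^2 S_r(v^2)(x) \leq C \|v\|_{L^2(B(r+\delta))} \left( \|\nabla v\|_{L^2} + \delta^{-1} \|v\|_{L^2(B(r+\delta))} \right). \]
The choice $\delta = \frac12$ gives the first bound. The choice $\delta = \frac r2$ gives the second, because $\|v\|_{L^2(B(2r))} \leq Cr\|v\|_{L^6} \leq Cr \|v\|_{H^1}$.
\end{proof}

In particular, restriction to a cone extends to a bounded map $E_1 \to L^2(K)$, uniformly in $K$.

\subsection{Conservation of Energy}

For a function $\varepsilon$ and a spatial vector field $p$, the divergence theorem inside the cone $K$ with vertex $(\tau,x)$ says that
\begin{equation} \label{divergence}
\int_K (\varepsilon - p_r) = \int_{B(\tau)} \varepsilon(0) + \int_0^\tau \! \int_{B(\tau - \sigma)} (\dot\varepsilon - \dv p)(\sigma) \, \dd\sigma.
\end{equation}
By density, this holds whenever $\varepsilon$ and $p$ are quadratic forms in fields of class $E_1$. For a temporal gauge solution $(A,\phi) \in E_2$ of \eqref{YMH}, take
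\[ \varepsilon = \tfrac14 |F|^2 + \tfrac12 |\D\phi|^2 + \tfrac12 |\phi|^2 + \tfrac14 \lambda |\phi|^4, \qquad p_j = \langle \bE_i, F_{ji} \rangle + \psi \cdot \D_j\phi. \]
The equations \eqref{evolution}, together with $\dot F_{ji} = \D_j \bE_i - \D_i \bE_j$ and $\partial_\tau \D_i\phi = \D_i\psi + \bE_i\phi$, give $\dot\varepsilon = \dv p$. Thus the energy $\mathcal{E} = \int_{\Sph^3} \varepsilon$ is constant. Completing squares shows that $\varepsilon - p_r \geq \frac12 |F_l|^2$, so \eqref{divergence} gives
\begin{equation} \label{flux}
\Phi(F)^2 \leq 2 \mathcal{E}.
\end{equation}

We now regard
\[ u = (F, \, \D\phi, \, \phi \otimes \phi, \, 1) \]
as a section of $W = (\Lambda^2 \otimes \mathfrak{g}) \oplus (\Lambda^1 \otimes V) \oplus (V \otimes V) \oplus \R$. Let $\cR$ be the curvature of $\D$ on $W$, and let $P = \D^a \D_a + 1$. The next lemma is all that the a priori estimate needs from the field equations.

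\begin{lemma} \label{lem:reduction}
We have $u \in E_1$ and $Pu \in E_0$, and for a constant $\kappa$ depending only on $\mathrm{G}$, $\lambda$ and $\mathcal{E}$,
\begin{equation} \label{hypotheses}
|Pu| + |\cR| |u| \leq \kappa |u|^2, \qquad \sup_\tau \|u(\tau)\|_{L^2} \leq \kappa, \qquad \Phi(\cR) \leq \kappa.
\end{equation}
\end{lemma}

\begin{proof}
The product rules give $u \in E_1$. Apply $\D^c$ to the identities $\D_c F_{ab} = -\D_a F_{bc} - \D_b F_{ca}$ and $\D_c \D_a \phi = \D_a \D_c \phi + F_{ca}\phi$, commute derivatives, and use \eqref{YMH}. Writing $*$ for bilinear contractions with constant coefficients, we obtain the first two of the equations
\begin{align*}
\D^c \D_c F_{ab} &= 2J(\D_a\phi, \D_b\phi) - J(F_{ab}\phi, \phi) + F * F + \mathrm{Riem} * F, \\
\D^c \D_c \D_a\phi &= -\D_a(\phi + \lambda|\phi|^2\phi) - J(\D_a\phi, \phi)\phi + F * \D\phi + \mathrm{Riem} * \D\phi, \\
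\D^c \D_c (\phi \otimes \phi) &= 2\, \D^c\phi \otimes \D_c\phi - 2(1 + \lambda|\phi|^2)\, \phi \otimes \phi.
\end{align*}
The third follows from the Leibniz rule. Every term on the right lies in $E_0$, and is at most $C|u|^2$ because $|u|$ dominates $|F|$, $|\D\phi|$, $|\phi|^2$ and $1$. Since $\cR$ is the sum of the actions of $F$ and of the Riemann tensor, $|\cR| \leq C|u|$ and $|\cR_l| \leq C(1 + |F_l|)$. With \eqref{flux}, this proves the first and third bounds. The second follows from conservation of energy, as $\|\phi\|_{L^4}^2 \leq C\mathcal{E}$ by \eqref{sobolev}.
\end{proof}

\subsection{An Integral Representation}

The sphere $\Sph^3$ has a global orthonormal frame. In such a frame $W$ is trivial and $\D = \dd + \cA$, where $\cA \in E_2$ is a $1$-form with values in the antisymmetric matrices. For the rest of this section $\D$ is \emph{any} connection of this form, $\cR$ is its curvature, and $u \in E_1$ is \emph{any} section with $Pu \in E_0$. Set
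\[ f = |Pu| + |\cR||u|, \qquad N(\tau)^2 = \|u(\tau)\|_{L^2}^2 + \|\D u(\tau)\|_{L^2}^2, \qquad L(\tau) = N(0) + \int_0^\tau \|f(\sigma)\|_{L^2} \, \dd\sigma, \]
and
\[ w(\tau) = S_\tau |u(0)| + \sqrt2 \, \sin\tau \, S_\tau |\D u(0)|. \]

\begin{lemma} \label{lem:linear}
For each $\tau \in (0,T]$ we have $N(\tau) \leq L(\tau)$ and, almost everywhere on $\Sph^3$,
\begin{equation} \label{pointwise}
|u(\tau)| \leq w(\tau) + \int_0^\tau \sin r \, S_r f(\tau - r) \, \dd r + C \, \Phi(\cR) L(\tau).
\end{equation}
Moreover $\|w(\tau)\|_{L^4} \leq C N(0)$. The constants are absolute.
\end{lemma}

\begin{proof}
We take $\cA$ and $u$ smooth; the general case follows by the approximation in Appendix~\ref{app}.

\emph{Energy.} With $\varepsilon = \frac12(|u|^2 + |\D u|^2)$ and $p_i = \D_0 u \cdot \D_i u$, we have
\[ \dot\varepsilon - \dv p = \D_0 u \cdot Pu + \D_i u \cdot \cR_{0i} u \leq f |\D u|, \qquad \varepsilon - p_r \geq \tfrac12 |\slashed{\D} u|^2. \]
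Integration over $\Sph^3$ gives $N \leq L$. For the cone $K$ with vertex $(\tau,x)$, \eqref{divergence} then gives
\begin{equation} \label{fluxu}
\| \slashed{\D} u \|_{L^2(K)}^2 \leq N(0)^2 + 2\int_0^\tau \|f\|_{L^2} L \, \dd\sigma = L(\tau)^2.
\end{equation}

\emph{Kirchhoff's formula.} Put $s = \sin r$. Let $\D_\omega$ and $\Delta_\omega$ be the covariant gradient and Laplacian in $\omega$, taken with the metric of the unit sphere, so that $|\D_\omega u| = s|\slashed{\D} u|$. We have $\D_i\D_i = \D_r^2 + 2 \cot r \, \D_r + s^{-2}\Delta_\omega$ and $\D_l \D_n = \D_r^2 - \D_0^2 + \cR_{r0}$. As $s'' = -s$, these give
\[ \D_l \D_n (su) = s(\cR_{r0} u - Pu) - s^{-1} \Delta_\omega u. \]
Choose a unit vector $\xi$ in the fibre at the vertex, and extend it to $K$ by $\D_l \xi = 0$. It is a smooth function of $(r,\omega)$ with $|\xi| = 1$. Pair the last identity with $\xi$, integrate against $\dd\omega \, \dd r$, and integrate by parts in $\omega$. Since $\D_n(su) = u \cos r + s\D_n u$, the result is
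\begin{equation} \label{kirchhoff}
\begin{split}
\xi \cdot u(\tau,x) = {} & \int_{\Sph^2} \xi \cdot (u\cos r + s\D_n u) \big|_{r = \tau} \, \dd\omega + \int_0^\tau \! \int_{\Sph^2} s \, \xi \cdot (Pu - \cR_{r0} u) \, \dd\omega \, \dd r \\
& - \int_0^\tau \! \int_{\Sph^2} s^{-1} \D_\omega \xi \cdot \D_\omega u \, \dd\omega \, \dd r.
\end{split}
\end{equation}
The first two terms are bounded by the first two terms of \eqref{pointwise}.

For the third, note that $\D_\omega\xi$ vanishes at $r = 0$ and satisfies $\D_l \D_\omega \xi = \cR(l, \partial_\omega)\xi$. Hence
\[ |\D_\omega \xi|(r,\omega) \leq \int_0^r (s|\cR_l|)(r',\omega) \, \dd r'. \]
Hardy's inequality $\| r^{-1} \int_0^r h \|_{L^2(0,\tau)} \leq 2 \|h\|_{L^2(0,\tau)}$, with $s \geq r/2$, shows that the norm of $s^{-1}\D_\omega\xi$ in $L^2(\dd r \, \dd\omega)$ is at most $C\Phi(\cR)$. By \eqref{fluxu}, the norm of $\D_\omega u$ in the same space is at most $L(\tau)$. The Cauchy--Schwarz inequality now yields \eqref{pointwise}, since $\xi$ was arbitrary.

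\emph{The data term.} Applied to the trivial connection on scalars, \eqref{kirchhoff} says that the solution of $(\partial_\tau^2 - \Delta + 1)z = 0$ with data $(0,g)$ is $z = \sin\tau \, S_\tau g$. By Sobolev's inequality and conservation of energy, $\|\sin\tau \, S_\tau g\|_{L^4} \leq C\|g\|_{L^2}$ for smooth $g$, and hence for all $g \in L^2$. Also $\| S_\tau |u(0)| \|_{L^4} \leq \|u(0)\|_{L^4} \leq CN(0)$ by \eqref{sobolev}. This proves the bound on $w$.
\end{proof}

\subsection{The A Priori Estimate}

\begin{theorem} \label{thm:apriori}
If \eqref{hypotheses} holds, then $N(\tau) \leq (2 + N(0))^C$ on $[0,T]$, where $C$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
The function
\[ M(\tau) = (2 + N(0))^2 + \kappa \int_0^\tau \|u(\sigma)\|_{L^4}^2 \, \dd\sigma \]
is $C^1$, nondecreasing and at least $4$. Since $f \leq \kappa|u|^2$, we have $N \leq L \leq M$. Fix $\tau$ and write $M = M(\tau)$. The function $v = |u(\tau - r)|$ has $\|v\|_{L^2} \leq \kappa$ and $\|v\|_{H^1} \leq M$, so Lemma~\ref{lem:trace} gives
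\[ \int_0^\tau \sin r \, S_r f(\tau - r) \, \dd r \leq C \int_0^1 \min \left( \frac{M}{r}, M^2 \right) \dd r = CM(1 + \log M). \]
Thus \eqref{pointwise} becomes
\begin{equation} \label{majorant}
|u(\tau)| \leq w(\tau) + b, \qquad b = CM\log M.
\end{equation}
Multiplying by $2|u|$ and using $2|u|w \leq |u|^2 + w^2$, we find $|u|^2 \leq w^2 + 2b|u|$. Taking $L^2$ norms,
\[ \dot M = \kappa \|u\|_{L^4}^2 \leq \kappa \|w\|_{L^4}^2 + 2\kappa b \|u\|_{L^2} \leq C N(0)^2 + 2\kappa^2 b \leq C M \log M. \]
Therefore $\log M(\tau) \leq \mathrm{e}^{C} \log M(0)$.
\end{proof}

\section{Global Existence on the Einstein Cylinder} \label{sec:global}

\subsection{Local Existence}

Write $U = (\bA, \bE, \phi, \psi)$ and $X = (H^2 \times H^1)^2$. As in \cite{EM1}, we use the constraint to gain a derivative on the gradient part of $\dot{\bA}$.

\begin{proposition} \label{prop:local}
Data in $X$ satisfying \eqref{constraint} determine a unique temporal gauge solution $(A,\phi) \in E_2(I)$ of \eqref{YMH} on a maximal open interval $I \ni 0$. The norm $\|U(\tau)\|_X$ is unbounded near any finite endpoint of $I$.
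\end{proposition}

\begin{proof}
Let $Q = \operatorname{grad} \Delta^{-1}$, where $\Delta^{-1}$ is zero on constants, so that $Q : H^k \to H^{k+1}$ is bounded. Consider the system for $U$ formed by \eqref{evolution} and
\begin{equation} \label{modified}
\dot{\bA} = \bE - Q\cC, \qquad \dot\phi = \psi,
\end{equation}
where $\cC$ is the expression in \eqref{constraint}. Its linear part is
\[ \dot{\bA} = \bE - Q \dv \bE, \qquad \dot{\bE} = -\curl^2 \bA, \qquad \dot\phi = \psi, \qquad \dot\psi = (\Delta - 1)\phi. \]
This fixes the gradient parts of $\bA$ and $\bE$, and evolves their divergence-free parts by the wave equation for the Hodge Laplacian. It therefore generates a strongly continuous group on $X$.

The nonlinear term in $\dot{\bA}$ is $-Q([\bA_i,\bE_i] + J(\psi,\phi))$. Those in $\dot{\bE}$ and $\dot\psi$ have the form $q * \nabla q$ or $q * q * q$, with $q = (\bA,\phi)$ and $\nabla$ spatial. As $H^2 \cdot H^1 \subset H^1$, together they define a continuous polynomial map $\mathcal{N} : X \to X$. The contraction principle applied to Duhamel's formula \cite{Segal1963} gives a unique maximal solution $U \in C(I;X)$, whose norm is unbounded near any finite endpoint.

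The constraint is preserved. Indeed, $\D_i \D_j F_{ji} = 0$ and $\D_i J(\D_i\phi, \phi) = J(\D_i\D_i\phi, \phi) = J(\dot\psi, \phi)$, so in the sense of distributions
\[ \dot{\cC} = \D_i \dot{\bE}_i + [\dot{\bA}_i, \bE_i] + J(\dot\psi, \phi) = -[(Q\cC)_i, \bE_i]. \]
Hence $\|\dot{\cC}\|_{L^2} \leq C\|\bE\|_{H^1} \|\cC\|_{L^2}$, and $\cC = 0$ by Gr\"onwall's lemma. Thus $\dot{\bA} = \bE$, and $(A,\phi)$ solves \eqref{YMH} and lies in $E_2(I)$ by \eqref{evolution}. Conversely, every temporal gauge solution in $E_2$ solves \eqref{evolution} and \eqref{modified}, which proves uniqueness.
\end{proof}

\subsection{Continuation}

We can now prove the main theorem of \cite{T}.

\begin{theorem} \label{thm:main}
Let $(\mathbf{a}, \mathbf{e}, \phi_0, \phi_1) \in (H^2(\Sph^3) \times H^1(\Sph^3))^2$ satisfy the constraint \eqref{constraint}. Then \eqref{YMH} has exactly one temporal gauge solution $(A,\phi) \in E_2(\R)$ with $(\bA, \bE, \phi, \dot\phi)|_{\tau = 0} = (\mathbf{a}, \mathbf{e}, \phi_0, \phi_1)$.
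\end{theorem}

\begin{proof}
By time reversal it suffices to rule out $\tau_* := \sup I < \infty$ in Proposition~\ref{prop:local}. Suppose this holds, and let $\tau_0 = \max(0, \tau_* - 1)$. Lemma~\ref{lem:reduction} and Theorem~\ref{thm:apriori}, applied on $[\tau_0, \tau_1]$ for each $\tau_1 \in (\tau_0, \tau_*)$, show that $N$ is bounded on $[0,\tau_*)$. We deduce that $\|U\|_X$ is bounded there too, allowing constants to depend on the data and on $\tau_*$.

By \eqref{sobolev}, $u$ is bounded in $L^6$, and so is $\bA$ because $\dot{\bA} = \bE$. Then $|\nabla u| \leq |\D u| + C|\bA||u|$ shows that $F$ and $\D\phi$ are bounded in $H^1$. Integrating in time, $q = (\bA,\phi)$ is bounded in $H^1$ as well. Let $Y(\tau) = \sup_{[0,\tau]} \|q\|_{H^2}$. By Sobolev embedding and interpolation, at times up to $\tau$ and for any $g \in H^1$,
\[ \|q * g\|_{H^1} \leq C(\|q\|_{L^\infty} + \|q\|_{W^{1,3}}) \|g\|_{H^1} \leq C \|q\|_{H^{7/4}} \|g\|_{H^1} \leq C Y(\tau)^{3/4} \|g\|_{H^1}. \]
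Apply this to the products in
\[ \nabla_i \bA_j - \nabla_j \bA_i = F_{ij} - [\bA_i, \bA_j], \qquad \partial_\tau \dv \bA = -[\bA_i, \bE_i] - J(\psi,\phi), \qquad \nabla_i\phi = \D_i\phi - \bA_i\phi. \]
It follows that $\curl\bA$, $\dv\bA$ and $\operatorname{grad}\phi$ have $H^1$ norms at most $C(1 + Y(\tau)^{3/4})$ on $[0,\tau]$. The elliptic estimate for $\dv$ and $\curl$ gives $Y \leq C(1 + Y^{3/4})$, so $Y$ is bounded. Hence $\|U\|_X$ is bounded on $[0,\tau_*)$, contradicting Proposition~\ref{prop:local}.
\end{proof}

The $L^\infty$ estimates of Eardley--Moncrief type were not needed, but they follow for smoother data.

\begin{corollary} \label{cor:Linfty}
If the data lie in $X' = (H^3 \times H^2)^2$, then $F$ and $\D\phi$ are bounded on $I \times \Sph^3$ for every compact interval $I$.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:local} also works in $X'$. Since $H^2$ is an algebra, $\|\mathcal{N}(U)\|_{X'} \leq C(1 + \|U\|_X)^2 \|U\|_{X'}$, so $U$ stays in $X'$ by Gr\"onwall's lemma. It is therefore enough to treat $I = [0,1]$. We have $u(0) \in H^2 \subset L^\infty$ and $g = |\D u(0)| \in H^1$, and Lemma~\ref{lem:trace} gives $(\sin\tau \, S_\tau g)^2 \leq \tau^2 S_\tau(g^2) \leq C\|g\|_{H^1}^2$. So $w$ is bounded, and \eqref{majorant} bounds $u$.
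\end{proof}

\begin{remark} \label{rmk:unbounded}
Such a bound is stated in \cite[Theorem 5.3]{T} for data in $X$, but some extra regularity is necessary. The data $(0,0,0,\phi_1)$ with $\phi_1 \in H^1 \setminus L^\infty$ satisfy the constraint. As $\dot\phi(\tau) \to \phi_1$ in $L^2$ when $\tau \to 0$, the field $\D\phi$ is unbounded on every slab $[0,T] \times \Sph^3$. The function $w$ in \eqref{majorant} is what allows for such data.
\end{remark}

\section{Asymptotics} \label{sec:asymptotics}

For completeness we recover the decay rates of \cite{T}, by the conformal argument used there and in \cite{CBC}. Since $H^2(\Sph^3) \subset C^0(\Sph^3)$, the fields $A$ and $\phi$ of Theorem~\ref{thm:main} are bounded on $[-\pi,\pi] \times \Sph^3$. This slab contains conformal copies of both spacetimes below. Constants now depend on the data.

\subsection{De Sitter Space}

Let $\tilde g = \dd\alpha^2 - (\cosh^2\alpha) \mathfrak{s}_3$. The substitution $\tan(\tau/2) = \tanh(\alpha/2)$ gives $\mathfrak{e} = (\cosh\alpha)^{-2} \tilde g$ on $|\tau| < \pi/2$. At $\alpha = 0$ the conformal factor is $1$ and its derivative vanishes, so the data for the two metrics coincide. Any data in $X$ satisfying the constraint therefore give the global temporal gauge solution $(\tilde A, \tilde\phi) = (A, \phi/\cosh\alpha)$. Measured in the Riemannian metric $\tilde\Gamma = \dd\alpha^2 + (\cosh^2\alpha)\mathfrak{s}_3$, it obeys
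\[ |\tilde\phi| + |\tilde A|_{\tilde\Gamma} = \frac{|\phi| + |A|}{\cosh\alpha} \leq C \mathrm{e}^{-|\alpha|}. \]

\subsection{Minkowski Space}

Let $\eta = \dd t^2 - \dd r^2 - r^2 \mathfrak{s}_2$ and $\langle y \rangle = (1 + y^2)^{1/2}$, and let $\zeta$ be the polar distance on $\Sph^3$. The substitution $\tau \pm \zeta = 2\arctan(t \pm r)$ gives
\[ \mathfrak{e} = \Omega^2\eta, \qquad \Omega = \frac{2}{\langle t - r \rangle \langle t + r \rangle}, \qquad \partial_t \pm \partial_r = \frac{2}{\langle t \pm r \rangle^2} (\partial_\tau \pm \partial_\zeta). \]
At $t = 0$ we have $\partial_t = \Omega\partial_\tau$ and $\partial_t\Omega = 0$. So Minkowskian data $(\check{\mathbf{a}}, \check{\mathbf{e}}, \check\phi_0, \check\phi_1)$ satisfying the constraint correspond to the data $(\check{\mathbf{a}}, \Omega^{-1}\check{\mathbf{e}}, \Omega^{-1}\check\phi_0, \Omega^{-2}\check\phi_1)$ on $\Sph^3$. Suppose that the latter lie in $X$. Theorem~\ref{thm:main} then provides the global solution $(\check A, \check\phi) = (A, \Omega\phi)$, in the gauge $\check A(\partial_\tau) = 0$. For any vector $e$ of Euclidean length one tangent to the spheres of constant $t$ and $r$, the formulas above give
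\[ |\check\phi| + |\check A(e)| \leq \frac{C}{\langle t - r \rangle \langle t + r \rangle}, \qquad |\check A(\partial_t \pm \partial_r)| \leq \frac{C}{\langle t \pm r \rangle^2}. \]

\appendix

\section{Approximation by Smooth Fields} \label{app}

We remove the smoothness assumption from the proof of Lemma~\ref{lem:linear}. The lemma concerns an arbitrary connection and section, so the approximations need not satisfy any field equation or constraint. Let $P_0 = \partial_\tau^2 - \Delta + 1$ act on components. The expression
\[ Pu - P_0 u = 2\cA^a \partial_a u + (\nabla^a \cA_a + \cA^a \cA_a) u \]
is a continuous function of $(\cA, u) \in E_2 \times E_1$ with values in $E_0$. In particular $P_0 u \in E_0$.

Choose smooth antisymmetric $\cA_k \to \cA$ in $E_2$ and smooth $h_k \to P_0 u$ in $E_0$. Solve $P_0 u_k = h_k$ with smooth data converging to those of $u$ in $H^1 \times L^2$. Each $u_k$ is smooth, and $u_k \to u$ in $E_1$ by the energy inequality for $P_0$. With a subscript $k$ for quantities formed from $(\cA_k, u_k)$, it follows that $P_k u_k \to Pu$ in $E_0$, $\cR_k \to \cR$ in $E_1$, and $f_k \to f$ in $E_0$. Thus $N_k \to N$ and $L_k \to L$. Also $\Phi(\cR_k) \to \Phi(\cR)$, because the restriction maps $E_1 \to L^2(K)$ are uniformly bounded. As $S_r$ has norm one on $L^2$, each term of \eqref{pointwise} converges in $L^2(\Sph^3)$ for fixed $\tau$. So $N \leq L$ and \eqref{pointwise} pass to the limit. The proof of the bound on $w$ did not use the smoothness of $\cA$ or $u$.

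\end{document}
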